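# A short proof of the central limit theorem for the local time of oscillating and skew Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mazzonetto's stable functional central limit theorem for high-frequency approximations of the local time of oscillating-skew Brownian motion, including her formula for the variance. The error is one martingale plus a negligible boundary term. The law of large numbers needed for the martingale's bracket follows from the same decomposition. The proof also weakens the moment assumption from $\gamma>3$ to $\gamma\ge1$.

## 1. The result

### Setting

Let $W$ be a Brownian motion on $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. Fix $\beta\in[-1,1]$ and $\sigma_\pm\in(0,\infty)$, and put $\sigma=\sigma_-\mathbf 1_{(-\infty,0)}+\sigma_+\mathbf 1_{[0,\infty)}$. Oscillating-skew Brownian motion is the solution of
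$$X_t=x_0+\int_0^t\sigma(X_s)\,dW_s+\beta L_t,$$
where $L$ is the symmetric local time of $X$ at $0$. A general threshold $r$ is obtained by translation.

The state space is $S=\mathbb R$ if $|\beta|<1$, and $S=\{x:\beta x\ge0\}$ if $|\beta|=1$. The starting point $x_0\in S$ is arbitrary. Integrals and suprema in the state variable are over $S$, and $\|\cdot\|_1$ refers to Lebesgue measure.

Write $\mathbb E_x$ for expectation when $X_0=x$, and $P_t$ for the semigroup. Let $\varphi_t$ be the $N(0,t)$ density, $\varphi=\varphi_1$, and $\Phi$ the standard normal distribution function. With $\operatorname{sgn}0=0$, set
$$\mu(dx)=\frac{1+\beta\operatorname{sgn}x}{\sigma(x)^2}\,dx,\qquad \mathbb E_\mu=\int\mathbb E_x[\,\cdot\,]\,\mu(dx),\qquad \kappa=\frac{2\sigma_-\sigma_+}{(1+\beta)\sigma_-+(1-\beta)\sigma_+}.$$

For measurable $f:\mathbb R^2\to\mathbb R$, the statistic of interest is
$$A^n_t(f)=\frac1{\sqrt n}\sum_{k=1}^{\lfloor nt\rfloor}f(X^n_{k-1},X^n_k),\qquad X^n_t=\sqrt n\,X_{t/n}.$$
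A function $h$ of one variable is identified with $(x,y)\mapsto h(x)$.

The class $\mathcal I_\gamma$ consists of those $f$ with $|f(x,y)|\le\bar f(x)e^{a|y-x|}$ for some $a\ge0$ and some bounded $\bar f$ satisfying $\int|x|^\gamma\bar f(x)\,dx<\infty$. We need less. Call a functional $\eta$ of $(X_t)_{t\le1}$ **localized** if
$$\sup_x\mathbb E_x\eta^2<\infty,\qquad \int\Big(\mathbb E_x\eta^2+(1+|x|)\,\mathbb E_x|\eta|\Big)dx<\infty .$$
Localized functionals form a vector space.

**Theorem.** *Suppose that $F=f(X_0,X_1)$ is localized. This holds whenever $f\in\mathcal I_\gamma$ with $\gamma\ge1$. Put*
$$c=\mathbb E_\mu F,\qquad \xi=F-cL_1,\qquad G(x)=\mathbb E_x\xi,\qquad u=\sum_{j\ge0}P_jG,$$
$$K=\mathbb E_\mu\big[\xi^2+2\xi\,u(X_1)\big].$$
*Then the series converges absolutely, $u$ is bounded, and $0\le K<\infty$. Moreover,*
$$n^{1/4}\big(A^n(f)-cL\big)\longrightarrow\sqrt K\,B_L\tag{1}$$
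*$\mathcal F$-stably in law in the Skorokhod space $\mathbb D[0,\infty)$, where $B$ is a Brownian motion independent of $\mathcal F$, defined on an extension. Explicitly, with $\hat x=|x|/\sigma(x)$,*
$$\begin{aligned}K={}&\mathbb E_\mu\big[F^2+2F\,u(X_1)\big]+\frac{8\kappa c^2}{3\sqrt{2\pi}}-4\kappa c\int\big(\varphi(\hat y)-\hat y\,\Phi(-\hat y)\big)u(y)\,\mu(dy)\\&-2\kappa^2c\int\!\!\int_0^1\!\!\int\hat x\,\varphi(\hat x)\,\Phi(-\hat y)\sqrt{\tfrac1t-1}\;f\big(x\sqrt t,y\sqrt{1-t}\big)\,\mu(dy)\,dt\,\mu(dx).\end{aligned}\tag{2}$$

### Previous results

Borodin [B] proved limit theorems of this type for Brownian motion. Jacod [J98] proved the stable functional theorem for diffusions with regular coefficients. Lejay, Mordecki and Torres [LMT] proved the law of large numbers for skew Brownian motion. Mazzonetto [M, Theorem 1] proved (1) and (2) for $f\in\mathcal I_\gamma$ with $\gamma>3$. Section 4 matches her notation with ours.

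Her proof adapts Jacod's. It is the simplest proof I know of, although I could not search the literature. It truncates the series $u$ after $n^{1/4}$ terms and controls the remainder using a second truncation at $n^{3/4}$ and a theorem of Aldous. The resulting functions depend on $n$. Handling them takes five semigroup estimates, a law of large numbers for sequences of functions, and a separate limit for each part of the variance.

### What is new

Besides the weaker hypothesis, the contribution is to replace that machinery with three observations.

1. The full series $u$ is bounded, so no truncation is needed.
2. The conditional variance of the resulting martingale is one fixed function $v$. Positivity and telescoping give $\mu(v)=K$, with no decay estimate on $u$ or $v$.
3. The martingale decomposition itself proves the law of large numbers for every bounded integrable function, and hence for $v$.

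Building a martingale from a Poisson equation is the method of Gordin and Lifšic [GL], and in continuous time of Papanicolaou, Stroock and Varadhan [PSV]. Bounded potentials of mean-zero functions are familiar from recurrent potential theory [S]. I use these ideas but no results from those works, and no result from [M], [J98] or [LMT]. The only limit theorem imported is the general stable martingale central limit theorem, which the earlier proof also uses.

## 2. Standard tools

### 2.1 Reduction to $\sigma\equiv1$

By the occupation formula, $X$ spends zero time at $0$. Tanaka's formula therefore gives
$$dX^\pm=\pm\sigma_\pm\mathbf 1_{\{\pm X>0\}}\,dW+\tfrac{1\pm\beta}2\,dL.\tag{3}$$
Let $Z=X/\sigma(X)=X^+/\sigma_+-X^-/\sigma_-$, and define $b\in[-1,1]$ by $1\pm b=\kappa(1\pm\beta)/\sigma_\pm$. By (3),
$$dZ=dW+b\,\kappa^{-1}dL,\qquad d|Z|=\operatorname{sgn}(Z)\,dW+\kappa^{-1}dL.$$
Thus $Z$ is a skew Brownian motion with parameter $b$ and local time $L/\kappa$. Its measure $(1+b\operatorname{sgn}z)\,dz$ is $\kappa$ times the image of $\mu$.

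Replace $X$ by $Z$, and $f$ by $(z,z')\mapsto f(\sigma(z)z,\sigma(z')z')$. Then $A^n(f)$ and $F$ are unchanged, and localization is preserved. The local time is divided by $\kappa$ and $c$ is multiplied by $\kappa$, so $\xi$ and $u(X_1)$ are unchanged. Both sides of (2) are multiplied by $\kappa$, and $KL$ is unchanged.

The change of variable is bi-Lipschitz and fixes $0$, so it also preserves $\mathcal I_\gamma$. **From now on we take $\sigma\equiv1$, so that $\kappa=1$.**

### 2.2 Skew Brownian motion

We use the following classical facts [HS, W]. The equation for $X$ has a pathwise unique strong solution. It is strong Markov in the augmented filtration $(\mathcal G_t)$ of $W$, with transition density
$$p_t(x,y)=\varphi_t(x-y)+\beta\operatorname{sgn}(y)\,\varphi_t(|x|+|y|).\tag{4}$$
By scaling, $X^n$ is a skew Brownian motion with the same parameter and with local time $L^n_t=\sqrt n\,L_{t/n}$.

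Formula (4) gives
$$p_t(0,y)\,dy=\varphi_t(y)\,\mu(dy),\qquad p_t(x,y)\le2\varphi_t(x-y)\le t^{-1/2}.$$
For $f\in\mathcal I_\gamma$, the Gaussian bound yields $\mathbb E_x|F|\le C\bar f(x)$ and $\mathbb E_xF^2\le C\bar f(x)^2$. So $F$ is localized if $\gamma\ge1$. Summing the bound $p_k\le k^{-1/2}$ gives, for bounded integrable $h$,
$$\mathbb E|A^n_t(h)|\le n^{-1/2}\|h\|_\infty+2\sqrt t\,\|h\|_1.\tag{5}$$

Tanaka's formula reads $|X|=|X_0|-W'+L$, where $W'=-\int\operatorname{sgn}(X)\,dW$ is a Brownian motion. By Skorokhod's reflection lemma,
$$L_t=\Big(\max_{s\le t}W'_s-|X_0|\Big)^+.\tag{6}$$
Hence $L$ is almost surely locally $\frac13$-Hölder. Also, under $\mathbb P_x$, the variable $L_1$ has the law of $(|N|-|x|)^+$ with $N$ standard normal. So $L_1$ is localized. Since $\mu$ integrates even functions as Lebesgue measure on $\mathbb R$ does,
$$\mathbb E_\mu L_1=\mathbb EN^2=1,\qquad \mathbb E_\mu L_1^2=\tfrac23\,\mathbb E|N|^3=\frac8{3\sqrt{2\pi}}.\tag{7}$$

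Finally, the first passage time of Brownian motion to a level $a>0$ has density
$$\rho_a(t)=a\,t^{-3/2}\varphi(a/\sqrt t)=|\varphi_t'(a)|.$$

### 2.3 The stable martingale central limit theorem

**Theorem A** (Jacod [J97, Theorem 3.2]; [JS, Theorem IX.7.28]). *Let $\chi^n_k$ be square integrable and $\mathcal G_{k/n}$-measurable, with $\mathbb E[\chi^n_k\mid\mathcal G_{(k-1)/n}]=0$. Let $V$ be a continuous adapted process. Suppose that for all $t,\delta>0$, in probability,*

- *(a)* $\sum_{k\le nt}\mathbb E[(\chi^n_k)^2\mid\mathcal G_{(k-1)/n}]\to V_t$,
- *(b)* $\sum_{k\le nt}\mathbb E[(\chi^n_k)^2\mathbf 1_{\{|\chi^n_k|>\delta\}}\mid\mathcal G_{(k-1)/n}]\to0$,
- *(c)* $\sum_{k\le nt}\mathbb E[\chi^n_k\,(W_{k/n}-W_{(k-1)/n})\mid\mathcal G_{(k-1)/n}]\to0$.

*Then $\sum_{k\le n\cdot}\chi^n_k$ converges $\mathcal G_\infty$-stably in $\mathbb D[0,\infty)$ to $B_V$, where $B$ is an independent Brownian motion.*

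The general statement has one more condition, on bounded martingales orthogonal to $W$. It holds automatically here, because such martingales are constant in the Brownian filtration.

The convergence is also $\mathcal F$-stable when $B$ is taken independent of $\mathcal F$. Indeed, the sums and $V$ are $\mathcal G_\infty$-measurable, so a bounded test variable $Y$ can be replaced by $\mathbb E[Y\mid\mathcal G_\infty]$ on both sides.

## 3. Proof of the limit theorem

### Step 1. The series $u$ is bounded

The functional $\xi$ is localized. Hence $G$ is bounded and $\int(1+|y|)|G(y)|\,dy<\infty$. By (7) and the definition of $c$, we have $\mu(G)=0$.

The probability density $\rho_a$ is unimodal, and it is at most $1$ on $[1,\infty)$. Each set $\{\rho_a>s\}$ is an interval, so the number of integers in it is at most its length plus one. Integrating over $s\in(0,1)$ gives $\sum_{j\ge1}\rho_a(j)\le2$. In other words, $\sum_{j\ge1}|\varphi_j'|\le2$ everywhere, and therefore
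$$\sum_{j\ge1}|\varphi_j(z)-\varphi_j(z')|\le2|z-z'|\qquad(z,z'\in\mathbb R).$$

Subtract $\varphi_j(x)\mu(G)=0$ from $P_jG(x)$ and use (4):
$$P_jG(x)=\int\Big(\varphi_j(x-y)-\varphi_j(x)+\beta\operatorname{sgn}(y)\big[\varphi_j(|x|+|y|)-\varphi_j(|x|)\big]\Big)G(y)\,dy.$$
It follows that, for every $x$,
$$\sum_{j\ge0}|P_jG(x)|\le\|G\|_\infty+4\int|y|\,|G(y)|\,dy.$$
So $u$ is bounded, and Fubini's theorem gives $u=G+P_1u$.

### Step 2. The variance

Put
$$D=\xi+u(X_1)-u(X_0),\qquad v(x)=\mathbb E_xD^2.$$
The function $v$ is bounded and nonnegative. The equation $u=G+P_1u$ says that $\mathbb E_xD=0$. Hence $v(x)=\mathbb E_x(\xi+u(X_1))^2-u(x)^2$, that is,
$$v=w+P_1(u^2)-u^2,\qquad\text{where } w(x)=\mathbb E_x\big[\xi^2+2\xi\,u(X_1)\big].$$
The function $w$ is bounded and integrable, because $\xi$ is localized and $u$ is bounded. By definition, $\mu(w)=K$.

The partial sums of $\sum_{k\ge1}P_k(v-w)(0)$ telescope, so they are bounded in absolute value by $\|u\|_\infty^2$. On the other hand,
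$$\sqrt{2\pi k}\;P_k(v-w)(0)=\int(v-w)(y)\,e^{-y^2/(2k)}\,\mu(dy)\longrightarrow\mu(v)-K\in(-\infty,\infty],$$
by monotone convergence for $v$ and dominated convergence for $w$. Since $\sum k^{-1/2}=\infty$, a nonzero limit would make the partial sums unbounded. Therefore
$$\mu(v)=K\in[0,\infty).\tag{8}$$
The density of $\mu$ is bounded away from zero on $S$, so $\|v\|_1<\infty$ as well.

### Step 3. The martingale and the law of large numbers

Define
$$D^n_k=f(X^n_{k-1},X^n_k)-c\,(L^n_k-L^n_{k-1})+u(X^n_k)-u(X^n_{k-1}),\qquad M^n_t=n^{-1/4}\sum_{k=1}^{\lfloor nt\rfloor}D^n_k.$$
By scaling and the Markov property, the law of $D^n_k$ given $\mathcal G_{(k-1)/n}$ is the law of $D$ under $\mathbb P_x$ with $x=X^n_{k-1}$. So $M^n_t$ is a sum of martingale differences whose conditional variances add up to $A^n_t(v)$.

Telescoping gives
$$\Big|n^{1/4}\big(A^n_t(f)-cL_t\big)-M^n_t\Big|\le2n^{-1/4}\|u\|_\infty+|c|\,n^{1/4}\big(L_t-L_{\lfloor nt\rfloor/n}\big).\tag{9}$$
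The right side tends to $0$ almost surely, locally uniformly in $t$, because $L$ is locally $\frac13$-Hölder.

By (5), $\mathbb E(M^n_t)^2=\mathbb EA^n_t(v)$ is bounded in $n$. Dividing (9) by $n^{1/4}$ shows that $A^n_t(f)\to cL_t$ in probability, for every $f$ satisfying the hypothesis of the theorem. We deduce that
$$A^n_t(h)\to\mu(h)L_t\quad\text{in probability, for every bounded integrable }h.\tag{10}$$
Indeed, $h\mathbf 1_{[-R,R]}$ satisfies that hypothesis, so (10) holds for it. For the remainder $h_R=h\mathbf 1_{\{|x|>R\}}$, the bound (5) gives
$$\limsup_n\mathbb E\big|A^n_t(h_R)-\mu(h_R)L_t\big|\le2\big(\sqrt t+\mathbb EL_t\big)\|h_R\|_1,$$
which tends to $0$ as $R\to\infty$.

### Step 4. The central limit theorem

We apply Theorem A to $\chi^n_k=n^{-1/4}D^n_k$. By (5) and dominated convergence,
$$0\le h_n\le Cv\ \text{ and }\ h_n\to0\text{ pointwise}\quad\Longrightarrow\quad\mathbb EA^n_t(h_n)\to0.\tag{11}$$

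**(a)** The sum is $A^n_t(v)$. It tends to $KL_t$ by (8) and (10).

**(b)** The sum is $A^n_t(h_n)$ with $h_n(x)=\mathbb E_x\big[D^2\mathbf 1_{\{|D|>\delta n^{1/4}\}}\big]\le v(x)$. It tends to $0$ by (11).

**(c)** Fix $\varepsilon>0$. By the Cauchy–Schwarz inequality, the absolute value of the sum is at most
$$A^n_t\big(n^{-1/4}\sqrt v\big)\le\varepsilon t+A^n_t(h_n),\qquad h_n=\big(n^{-1/4}\sqrt v-\varepsilon n^{-1/2}\big)^+.$$
Here $h_n\to0$ pointwise, and $h_n\le v/\varepsilon$ by the arithmetic–geometric mean inequality. Apply (11), then let $\varepsilon\downarrow0$.

Thus $M^n$ converges stably to $B_{KL}$, which has the same $\mathcal F$-conditional law as $\sqrt K\,B_L$. Together with (9), this proves (1). ∎

## 4. The explicit form of the constant

It remains to rewrite $K$ as (2). Substituting $\xi=F-cL_1$ gives
$$K=\mathbb E_\mu\big[F^2+2F\,u(X_1)\big]+c^2\,\mathbb E_\mu L_1^2-2c\,\mathbb E_\mu[L_1u(X_1)]-2c\,\mathbb E_\mu[L_1F].\tag{12}$$
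All terms converge absolutely, because $F$ and $L_1$ are localized and $u$ is bounded. By (7), the first two terms agree with those of (2).

For the other two, decomposing a Brownian path at its first passage to $a$ gives
$$\int_0^1\rho_a(t)\,\varphi_{1-t}(z)\,dt=\varphi(a+z)\qquad(a,z>0).\tag{13}$$
By (6), under $\mathbb P_x$ the local time first reaches $\ell>0$ when $W'$ first reaches $|x|+\ell$, and $X=0$ at that time. The strong Markov property and (13) yield
$$\mathbb P_x(L_1\ge\ell,\ X_1\in dy)=\varphi(|x|+\ell+|y|)\,\mu(dy).$$
Integrating in $\ell$,
$$\mathbb E_x[L_1;\,X_1\in dy]=\Phi(-|x|-|y|)\,\mu(dy).\tag{14}$$

**The third term.** We have $\int\Phi(-|x|-|y|)\,\mu(dx)=2\big(\varphi(y)-|y|\Phi(-|y|)\big)$. By (14), the third terms of (12) and (2) therefore agree.

**The fourth term.** By (14),
$$\mathbb E_\mu[L_1F]=\iint f(x,y)\,\Phi(-|x|-|y|)\,\mu(dx)\,\mu(dy).$$
Integrating (13) over $z>|y|$ gives, for $x\ne0$,
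$$\Phi(-|x|-|y|)=\int_0^1\rho_{|x|}(t)\,\Phi\big(-|y|/\sqrt{1-t}\big)\,dt.$$
Insert this and replace $(x,y)$ by $(x\sqrt t,\,y\sqrt{1-t})$. The measure $\mu\otimes\mu$ gains the factor $\sqrt{t(1-t)}$, and $\rho_{|x|\sqrt t}(t)=|x|\varphi(x)/t$. The result is the triple integral in (2). This completes the proof of the theorem. ∎

**Comparison with the notation of [M].** For general $\sigma$, our $c$ is her $\langle\mu_X,\mathbf E^X_f\rangle$. Her function $\mathcal P^X_f$ is our series $u$ with $\mathbb E_xL_1$ replaced by $\mathbb E_x\,g_\beta(x,X_1)$, where
$$g_\beta(x,y)=\frac{|y|}{1+\beta\operatorname{sgn}y}-\frac{|x|}{1+\beta\operatorname{sgn}x}.$$
For $|\beta|<1$, these two expectations are equal by (3). For $|\beta|=1$, the formula for $g_\beta$ has a zero denominator outside $S$, and its expectation must be read as $\mathbb E_xL_1$. (Simply discarding that half-line would give $\frac12\mathbb E_xL_1$, and the series would diverge when $c\ne0$.) Thus $u=\mathcal P^X_f$, and (2) is her constant $K^X_f$, term by term.
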